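# The Complexity of Verifying Loop-Free Programs as Differentially Private, with Any Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaboardi, Nissim and Purser proved that deciding whether a randomized Boolean circuit is $\varepsilon$-differentially private is $\mathsf{coNP}^{\#\mathsf P}$-complete. They left open the classification of the gap problem, which asks to tell $(\varepsilon,\delta)$-private circuits from circuits that are not even $(\varepsilon',\delta')$-private. We classify this problem for every fixed rational choice of $e^\varepsilon,\delta,e^{\varepsilon'},\delta'$ for which it is well posed. With any tolerance in $\delta$, it is $\mathsf{coNP}$-complete under randomized reductions. With tolerance in $\varepsilon$ alone, it is $\Pi_2^p$-complete under randomized reductions if $\delta=0$, and $\mathsf{coNP}^{\#\mathsf P}$-complete if $\delta>0$. We also treat exponentially small $\delta$ with multiplicative tolerance. Finally, we show that deciding $\varepsilon$-differential privacy remains $\mathsf{coNP}^{\#\mathsf P}$-complete when each output bit depends on three bits, and is in $\mathsf P$ when each depends on two.

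## 1 Introduction

Differential privacy [6] is a guarantee about the output distribution of a program, and it is easy to get wrong. Published algorithms have had faulty proofs [17], and correct algorithms have lost their guarantee when implemented in finite precision [18]. This has led to tools that check privacy directly on code, recently down to individual floating-point bits [23]. It is natural to ask how hard their task is.

Gaboardi, Nissim and Purser [9] studied this question for loop-free programs or, equivalently, randomized Boolean circuits. Their main theorem is that deciding $\varepsilon$-differential privacy is $\mathsf{coNP}^{\#\mathsf P}$-complete. They placed $(\varepsilon,\delta)$-differential privacy between $\mathsf{coNP}^{\#\mathsf P}$ and $\mathsf{coNP}^{\#\mathsf P^{\#\mathsf P}}$.

A user rarely needs an exact answer. A verifier would still be useful if it accepted every $(\varepsilon,\delta)$-private program and rejected every program that fails a slightly weaker guarantee $(\varepsilon',\delta')$. We call this problem **Distinguish**. For the composition of private components, such tolerance turns a $\#\mathsf P$-complete problem into a tractable one [19]. For circuits, [9] proved $\mathsf{NP}$- and $\mathsf{coNP}$-hardness and left a finer classification open. We give that classification.

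### 1.1 Contributions

Throughout, $\alpha=e^\varepsilon$, $\alpha'=e^{\varepsilon'}$, $(t)_+=\max(t,0)$, and
$$\delta^*=\delta+(1-\delta)\frac{(\alpha-\alpha')_+}{1+\alpha}.$$
The guarantee $(\varepsilon,\delta)$ implies $(\varepsilon',\delta')$ exactly when $\delta'\ge\delta^*$, so this is the range in which Distinguish is well posed. In the usual case $\varepsilon\le\varepsilon'$ we have $\delta^*=\delta$.

**Theorem 1.** *Fix rationals $\alpha,\alpha'\ge1$ and $\delta,\delta'\in[0,1)$ with $\delta'\ge\delta^*$. Exactly one row below applies, and Distinguish is complete for the class in that row.*

| | Parameters | Class | Many-one reductions |
|---|---|---|---|
| (a) | $\delta'>\delta^*$ | $\mathsf{coNP}$ | randomized |
| (b) | $\delta=\delta'=0$, $\varepsilon<\varepsilon'$ | $\Pi_2^p$ | randomized |
| (c) | $\delta'=\delta^*>0$, $\varepsilon\ne\varepsilon'$ | $\mathsf{coNP}^{\#\mathsf P}$ | deterministic |
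| (d) | $\delta=\delta'=0$, $\varepsilon=\varepsilon'>0$ | $\mathsf{coNP}^{\#\mathsf P}$ | deterministic |
| (e) | $\delta=\delta'=0$, $\varepsilon=\varepsilon'=0$ | $\mathsf{C_=P}$ | deterministic |
| (f) | $\delta=\delta'>0$, $\varepsilon=\varepsilon'$ | $\mathsf{coNP}^{\#\mathsf P^{\#\mathsf P}}$ | deterministic |

Row (d) is the main theorem of [9]. Our focus is on rows (a)–(c), which answer their question about tolerance. Rows (e) and (f) are proved so that the table is complete. We refine the table in three directions.

- **Deterministic reductions.** The randomness in rows (a) and (b) reflects open problems about other classes.

  **Theorem 2.** *Under deterministic reductions, Distinguish is $\forall\cdot\mathsf{SZK}$-complete in row (a) when $\delta>0$, and $\forall\cdot\mathsf{PostBPP}$-complete in row (b) when $\varepsilon>0$.*

  Derandomizing these cases is therefore equivalent to proving $\mathsf{SZK}\subseteq\mathsf{coNP}$ and $\mathsf{PostBPP}\subseteq\Pi_2^p$, respectively, for promise problems.

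- **Circuit shape.** A circuit is *$k$-local* if each output bit is a function of at most $k$ of the input and random bits. The main theorem of [9] holds at the smallest possible locality.

  **Theorem 3.** *For every fixed rational $e^\varepsilon>1$, deciding $\varepsilon$-differential privacy is $\mathsf{coNP}^{\#\mathsf P}$-complete for 3-local circuits with one input bit. For 2-local circuits it is in $\mathsf P$.*

- **Small $\delta$.** In applications $\delta$ is tiny, and the relevant tolerance is multiplicative.

  **Theorem 4.** *Fix rationals $1\le\alpha\le\alpha'$ with $\alpha'>1$, and $\rho>1$. Given a circuit and a rational $\delta>0$ in binary, consider distinguishing $(\varepsilon,\delta)$-privacy from the failure of $(\varepsilon',\rho\delta)$-privacy. Under randomized reductions, this is $\Pi_2^p$-complete if $\varepsilon<\varepsilon'$, and $\mathsf{coNP}^{\#\mathsf P}$-complete if $\varepsilon=\varepsilon'$.*

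## 2 Preliminaries

### 2.1 Differential privacy in probabilistic circuits

A probabilistic circuit $\psi$ has $n$ input bits, $m$ uniformly random bits and $\ell$ output bits. Such circuits and loop-free Boolean programs translate into one another efficiently [9]. We write $\psi_x$ for the output distribution on input $x$. Then $a_x(o)=2^m\psi_x(o)$ is a $\#\mathsf P$ function of $(\psi,x,o)$. Inputs are *neighbors* if they differ in one bit.

For distributions $P,Q$ and $\beta\ge1$, let
$$D_\beta(P\|Q)=\max_E\big(P(E)-\beta Q(E)\big)=\sum_o\big(P(o)-\beta Q(o)\big)_+ .$$
This quantity is nonincreasing and 1-Lipschitz in $\beta$, and $D_1$ is the total variation distance. The circuit $\psi$ is *$(\varepsilon,\delta)$-private* if $D_\alpha(\psi_x\|\psi_{x'})\le\delta$ for all ordered pairs of neighbors. It is *$\varepsilon$-private* if this holds with $\delta=0$.

**Definition 5.** The yes-instances of Distinguish are the $(\varepsilon,\delta)$-private circuits. Its no-instances are the circuits that are not $(\varepsilon',\delta')$-private.

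This is the standard gap form of the problem in [9]; compare [5]. The next lemma is known (see [16]), but we need it for individual events.

**Lemma 6.** *Let $1\le\alpha'<\alpha$. If $P(E)-\alpha Q(E)\le\delta$ and $Q(\bar E)-\alpha P(\bar E)\le\delta$, then $P(E)-\alpha'Q(E)\le\delta^*$.*

*Proof.* Put $p=P(E)$ and $q=Q(E)$. The hypotheses say that $p-\alpha q\le\delta$ and $\alpha p-q\le\delta+\alpha-1$. Add them with the nonnegative weights $\frac{\alpha\alpha'-1}{\alpha^2-1}$ and $\frac{\alpha-\alpha'}{\alpha^2-1}$. ∎

Thus $(\varepsilon,\delta)$-privacy implies $(\varepsilon',\delta^*)$-privacy. The value $\delta^*$ is attained by the mechanism that openly reveals its input bit with probability $\delta$, and otherwise reports it correctly with probability $\alpha/(1+\alpha)$. Circuits can approximate these two probabilities from below, so no smaller value works.

### 2.2 Classes and tools

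Reductions are polynomial-time and many-one. Randomized reductions may err with probability $1/3$. A promise problem is complete for a class if every member of the class reduces to it and it reduces to a member of the class.

$\mathsf{GapP}$ consists of the differences of $\#\mathsf P$ functions, and $\mathsf{C_=P}$ of their zero sets. Both $\#\mathsf P$ and $\mathsf{GapP}$ are closed under uniform exponential sums and polynomial products, relative to any oracle [8].

$\mathsf{SZK}$ is the class of promise problems with statistical zero-knowledge proofs. A promise problem is in $\mathsf{PostBPP}$, also called $\mathsf{BPP}_{\rm path}$ [12], if there are $f,g\in\#\mathsf P$ such that:

- on yes-instances, $f\ge2g$ and $f>0$;
- on no-instances, $g\ge2f$ and $g>0$.

A promise problem is in $\forall\cdot\mathcal C$ if some $\Gamma\in\mathcal C$ has the following property, where $w$ ranges over strings of a fixed polynomial length. For a yes-instance $I$, every $(I,w)$ is a yes-instance of $\Gamma$. For a no-instance $I$, some $(I,w)$ is a no-instance of $\Gamma$.

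We use the following results.

**(A)** *Approximate counting* [22, 15]. An integer $\tilde a_x(o)\in[a_x(o),(1+\eta)a_x(o)]$ can be computed deterministically with a $\Sigma_2^p$ oracle, in time polynomial in $|\psi|$ and $1/\eta$. It can also be computed with an $\mathsf{NP}$ oracle and random bits, with error $2^{-k}$, in time polynomial in $|\psi|$, $1/\eta$ and $k$.

**(B)** $\#\mathsf P^{A}\subseteq\mathsf{FP}^{\#\mathsf P}$ for every $A\in\mathsf{PH}$ [25].

**(C)** *Isolation* [27]. One can efficiently sample a system of affine equations that, for any fixed nonempty $S\subseteq\{0,1\}^m$, has exactly one solution in $S$ with probability at least $1/(8m)$.

**(D)** A promise problem with a constant-round interactive proof is in $\mathsf{AM}$ [11, 2]. Hence it has a randomized reduction to Sat.

**(E)** For all constants $0<b<a<1$, consider the problem whose input is two sampling circuits, with yes-instances $D_1\le b$ and no-instances $D_1\ge a$. It is $\mathsf{SZK}$-complete. Hardness, and membership when $b<a^2$, are due to Sahai and Vadhan [21], using closure under complement [20]. Membership for all $b<a$ is due to Hu and Liu [13, Theorem 4.5].

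**(F)** All-Min-Sat is $\mathsf{coNP}^{\#\mathsf P}$-complete (see [9]). It asks, for a formula $\phi(x,y)$, whether $\Pr_y[\phi(x,y)]\le1/2$ for every $x$.

We also need a form of the Goldwasser–Sipser argument [11].

**Lemma 7.** *Let $F\in\#\mathsf P^A$ and $\eta>0$. Given $I$ and a rational $T\ge0$, consider distinguishing "$F(I,w)\le T$ for all $w\in\{0,1\}^p$" from "$F(I,w)>(1+\eta)T$ for some $w\in\{0,1\}^p$", where $p$ is polynomial in $|I|$. This problem reduces to a language in $\mathsf{coNP}^A$ with error at most $1/4$, in time polynomial in the input length and $1/\eta$.*

*Proof.* If $T<1$, ask whether $F(I,w)=0$ for all $w$.

Otherwise choose $k$ with $(1+\eta)^k\ge2^{p+6}$, and put $U=2^pT^k$. The sum $\sum_wF(I,w)^k$ is the size of a set $W$ of strings of polynomial length, with membership decidable in $\mathsf P^A$. In the first case $|W|\le U$, and in the second $|W|>64U$.

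Choose $j$ with $4U\le2^j<8U$ and a random affine map $h$ into $\mathbb F_2^j$. Ask whether no element of $W$ is mapped to zero. In the first case the answer is wrong with probability at most $1/4$, by the union bound. In the second it is wrong with probability less than $1/8$, by pairwise independence and Chebyshev's inequality. ∎

### 2.3 Two constructions

The first construction turns counting functions into distributions.

**Lemma 8.** *Let $f,g$ be $\#\mathsf P$ functions of $(I,x,o)$, where $x$ and $o$ have lengths polynomial in $|I|$, possibly zero. From $I$ one can compute an integer $N_0$ with the following property. Given an integer $J\ge0$ and a power of two $N\ge N_0+J$, one can construct a circuit with input $(x,z)$, $z\in\{0,1\}$, whose distributions $P_x$ for $z=0$ and $Q_x$ for $z=1$ satisfy*
$$D_\beta(P_x\|Q_x)=D_\beta(Q_x\|P_x)=\frac1N\Big(J+\sum_o\big[(f-\beta g)_++(g-\beta f)_+\big]\Big)$$
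*for all $\beta\ge1$. Both computations take polynomial time.*

*Proof.* Let $f$ and $g$ count the strings $r$, of a common length, accepted by circuits $C_0(x,o,r)$ and $C_1(x,o,r)$. Let $N_0$ be the number of triples $(o,b,r)$ with $b\in\{0,1\}$. Draw a uniform integer in $[0,N)$.

- If it is below $N_0$, read it as $(o,b,r)$. Output $(o,b\oplus z)$ if $C_b(x,o,r)=1$, and $\bot$ otherwise.
- On the next $J$ values, output a symbol $\top_z$.
- On the remaining values, output $\bot$.

Under $P_x$, the outputs $(o,0)$ and $(o,1)$ have probabilities $f/N$ and $g/N$. Under $Q_x$ these are exchanged. The probability of $\bot$ is the same under both. ∎

If $x$ is empty, the circuit has a single input bit. Otherwise we must control neighbors that differ in $x$, which the second construction does.

**Lemma 9.** *Fix $\delta>0$. Given a circuit that samples pairs $(P_x,Q_x)$, $x\in\{0,1\}^n$, one can construct a circuit $\psi$ in polynomial time such that:*

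1. *every pair $\{P_x,Q_x\}$ occurs as the distributions of two neighbors;*
2. *all other pairs of neighbors have total variation distance at most $\delta$.*

*Proof.* Let $K\ge1/\delta$ be a power of two. The input $w$ consists of $n$ blocks of $2K+3$ bits. Let $x(w)$ list the majorities of the blocks, and let $d(w)$ count the bits that disagree with the majority of their block.

If $d(w)=0$, sample $P_{x(w)}$. Otherwise output a fresh symbol with probability $\min\{1,(d(w)-1)/K\}$, and sample $Q_{x(w)}$ with the remaining probability.

Two neighbors that both have $d>K$ have the same distribution. If one of them has $d\le K$, they have the same majorities $x$, and their values of $d$ differ by one. The values $0,1$ give $\{P_x,Q_x\}$. Any other consecutive values give distance at most $1/K$. ∎

## 3 The complexity of pure differential privacy

This section proves rows (b), (d) and (e) of Theorem 1, the second part of Theorem 2, and Theorem 3.

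### 3.1 Tolerance in $\varepsilon$ gives a reduction to $\Pi_2^p$

We prove the upper bound in the generality needed for Theorem 4. Row (b) is the case $\delta=0$.

**Lemma 10.** *Fix $\varepsilon<\varepsilon'$ and $\rho>1$. Given $\psi$ and $\delta\ge0$, distinguishing $(\varepsilon,\delta)$-privacy from the failure of $(\varepsilon',\rho\delta)$-privacy has a randomized reduction to a language in $\Pi_2^p$.*

*Proof.* Choose a rational $\eta>0$ with $(1+\eta)^2\le\min(\rho,\alpha'/\alpha)$, and write $(1+\eta)\alpha=u/v$.

The reduction draws one random string for the algorithm in (A), with error $2^{-(n+\ell+5)}$, and includes it in the instance. With probability at least $31/32$, this string gives correct estimates for all $(x,o)$ simultaneously. For neighbors $x,x'$ define
$$F(x,x')=\sum_o\big(v\,\tilde a_x(o)-u\,\tilde a_{x'}(o)\big)_+,$$
and put $F=0$ on other pairs. Each summand is a nonnegative integer computable in $\mathsf{FP}^{\mathsf{NP}}$, so $F\in\#\mathsf P^{\mathsf{NP}}$.

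When the estimates are correct, neighbors satisfy
$$v2^mD_{\alpha'}(\psi_x\|\psi_{x'})\le F(x,x')\le(1+\eta)\,v2^mD_\alpha(\psi_x\|\psi_{x'}).$$
Put $T=(1+\eta)v2^m\delta$. On a yes-instance, $F\le T$ everywhere. On a no-instance, $F>v2^m\rho\delta\ge(1+\eta)T$ somewhere. Apply Lemma 7. The total error is at most $1/4+1/32<1/3$. ∎

### 3.2 Hardness and exact classes

The lower bound holds for the widest possible gap.

**Lemma 11.** *It is $\Pi_2^p$-hard under randomized reductions to distinguish $0$-private circuits from circuits that are not $\varepsilon'$-private for any finite $\varepsilon'$.*

*Proof.* Consider a sentence $\forall o\in\{0,1\}^\ell\ \exists y\in\{0,1\}^m\ \phi(o,y)$. Sample $t=8m(\ell+2)$ independent systems from (C). Let $S_j(o)$ count the $y$ that satisfy both $\phi(o,y)$ and the $j$th system. Expand
$$\prod_{j=1}^t\big(1-S_j(o)\big)=f(o)-g(o),$$
where $f$ collects the products over subsets of even size and $g$ those over subsets of odd size. Both are $\#\mathsf P$ functions. Apply Lemma 8 with $x$ empty and $J=0$.

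Suppose the sentence is true. Except with probability $2^\ell e^{-\ell-2}<1/4$, every $o$ has some $S_j(o)=1$. Then $f=g$ everywhere, and the circuit is $0$-private.

Suppose it is false. Then some $o$ has $S_j(o)=0$ for all $j$, so $f(o)=1$ and $g(o)=0$. Hence $D_\beta>0$ for every $\beta$. ∎

Lemmas 10 and 11 prove row (b). When $\varepsilon>0$ we can dispense with randomness.

**Lemma 12.** *If $0<\varepsilon<\varepsilon'$ and $\delta=\delta'=0$, then Distinguish is $\forall\cdot\mathsf{PostBPP}$-complete. In particular, it is $\Pi_2^p$-hard under deterministic reductions.*

*Proof.* For membership, let $w$ specify neighbors $x,x'$ and an output $o$. Write $\alpha=u/v$, $A=va_x(o)$ and $B=ua_{x'}(o)$. Choose $k$ with $(\alpha'/\alpha)^k\ge8$, and put $f=8B^k+1$ and $g=4A^k$.

If $a_x(o)\le\alpha a_{x'}(o)$, then $A\le B$ and $f>2g$. If $a_x(o)>\alpha'a_{x'}(o)$, then $A\ge1$ and $A^k\ge8B^k$, so $g\ge2+16B^k=2f$.

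For hardness, let $f,g$ define the inner $\mathsf{PostBPP}$ problem. Choose integers $K\ge1/(\alpha-1)$ and $k$ with $2^k>\alpha'K$. Apply Lemma 8 to
$$f'=Kf^k+g^k,\qquad g'=Kf^k,$$
with $o=w$, $x$ empty and $J=0$. If $f\ge2g$, then $g'\le f'\le\alpha g'$. If $g\ge2f$ and $g>0$, then $f'>\alpha'g'$. So yes-instances give $\varepsilon$-private circuits, and no-instances give circuits that are not $\varepsilon'$-private.

Finally, a sentence $\forall w\exists y\,\phi(w,y)$ is covered by $f=2\,|\{y:\phi(w,y)\}|$ and $g=1$. ∎

*Proof of row (e).* A circuit is $0$-private exactly when the $\mathsf{GapP}$ function $\sum_{x,x'}\sum_o(a_x(o)-a_{x'}(o))^2$ vanishes, where the outer sum is over neighbors. Conversely, Lemma 8 with $x,o$ empty and $J=0$ gives a circuit that is $0$-private exactly when $f=g$. ∎

### 3.3 Hardness by circuit shape

We now prove Theorem 3, which includes row (d). Membership in $\mathsf{coNP}^{\#\mathsf P}$ is proved in [9].

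Splitting a computation into 3-local pieces exposes extra outputs, and we must bound the privacy loss for all their values. We arrange that they only change signs in a sum of nonnegative terms, so that the worst case is known.

Put $R(b)=(1+b)/(1-b)$. The *ratio* of a circuit with one input bit is the largest of the quotients $\psi_0(o)/\psi_1(o)$ and $\psi_1(o)/\psi_0(o)$.

**Lemma 13.** *Let $q_1,\dots,q_k$ be polynomials of degree at most two over $\mathbb F_2$, in variables $x,y$. Suppose that*
$$b=\max_x\Pr_y[q_1(x,y)=\dots=q_k(x,y)=0]<1.$$
*One can construct in polynomial time a 3-local circuit with one input bit and ratio $R(b)$, attained in both directions.*

*Proof.* Introduce variables $\lambda_1,\dots,\lambda_k$ and expand
$$F=\sum_j\lambda_jq_j=\sum_{t=1}^N\lambda_{j_t}A_tB_t,$$
where each $A_t$ and $B_t$ is the constant $1$ or a variable of $x,y$.

The input bit is $z$. The random bits are $x,y,\lambda$, together with $c_t,e_t$ for $1\le t\le N$ and $s_t$ for $1\le t<N$. Set $s_0=z$ and $s_N=0$. The circuit outputs $x$ and, for each $t$,
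$$O_t=c_t+\lambda_{j_t}A_t,\qquad O'_t=e_t+c_tB_t,\qquad O''_t=s_{t-1}+s_t+e_t .$$
It is 3-local.

For fixed $z,x,y,\lambda$, the map from $(c,e,s)$ to $V=(O,O',O''_1,\dots,O''_{N-1})$ is a bijection. Thus, for either value of $z$, the string $V$ is uniform and independent of $(x,y,\lambda)$. Given $V$, the last output $O''_N$ is equivalent to the bit
$$Z=\sum_t(O'_t+O''_t)=z+\sum_tc_tB_t=z+F+\sum_tO_tB_t .$$
Averaging over $\lambda$ gives
$$\theta:=\mathbb E\big[(-1)^{Z+z}\mid x,V\big]=\mathbb E_y\Big[\mathbf 1\{q_j(x,y)=0\text{ for all }j\}\,(-1)^{\sum_tO_tB_t}\Big].$$
Hence $|\theta|\le b$, with equality when $O=0$ and $x$ attains the maximum. The quotients for the two outputs with given $(x,V)$ are $R(|\theta|)$ and its reciprocal. ∎

Running such circuits on the same input bit, with independent random bits, preserves 3-locality and multiplies their ratios.

*Proof of hardness in Theorem 3.* Take an instance $\phi(x,y)$ of All-Min-Sat with $|y|=m\ge1$. Add a variable and a defining equation of degree at most two for each gate, and an equation requiring the output to be $1$. Add $c\ge1$ further variables required to be zero, where $c$ is a constant with $R(2^{-c})\le\alpha$.

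Let $M$ be the number of variables other than $x$. For each $x$, the solutions correspond bijectively to the satisfying assignments of $\phi(x,\cdot)$. Put $b_0=2^{m-1-M}$. The quantity $b$ of Lemma 13 is at most $1/2$. It satisfies $b\le b_0$ on yes-instances and $b\ge b_0+2^{-M}$ on no-instances.

It remains to move the threshold to $\alpha$. Put $\Lambda=\alpha/R(b_0)\ge1$. The system $y_1=\dots=y_k=0$ gives a circuit of ratio $R(2^{-k})$. For $k=1,\dots,M$ in turn, take copies of it for as long as the product $\Pi$ of all ratios taken stays at most $\Lambda$.

After stage $k$ we have $\Pi\le\Lambda<\Pi R(2^{-k})$. The first stage takes at most $\log_3\alpha$ copies. Each later stage takes at most two, because $2t\le\ln R(t)\le3t$ for $0\le t\le1/2$.

Combine these copies with the circuit for $\phi$. On a yes-instance the ratio is at most $\Lambda R(b_0)=\alpha$. For no-instances, note that $R(s)R(t)=R\big(\frac{s+t}{1+st}\big)\le R(s+t)$. The ratio is therefore at least
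$$\Pi R(b_0+2^{-M})\ge\Pi R(2^{-M})R(b_0)>\alpha .\qquad∎$$

*Proof of the 2-local case.* Form a graph on the input and random bits. Join two bits if some output is their parity or its negation. Every other nonconstant output is either a literal, or a function of two bits that takes one of its values at exactly one point. Call the bits of these other outputs *exposed*.

Suppose that the component of each input bit contains no other input bit and no exposed bit. Flipping an entire such component preserves all outputs and permutes the random strings. So the circuit is $0$-private.

If the component of $x_i$ contains another input bit $x_j$, the output determines $x_i\oplus x_j$. If it contains an exposed bit, some possible output determines that bit, and hence determines $x_i$ along a path in the graph. In both cases an output is possible on one input and impossible on a neighbor, so the circuit is not $\varepsilon$-private for any finite $\varepsilon$.

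The condition on components can be checked in polynomial time. ∎

## 4 The complexity of approximate differential privacy with $\delta'=\delta^*$

This section proves rows (c) and (f). The upper bound in [9] uses two levels of counting: one to decide which outputs belong to the worst event, and one to measure that event. When $\varepsilon\ne\varepsilon'$, approximate counting suffices for the first task.

### 4.1 Row (c) is in $\mathsf{coNP}^{\#\mathsf P}$

**Lemma 14.** *If $\varepsilon\ne\varepsilon'$ and $\delta'=\delta^*$, then Distinguish reduces deterministically to a language in $\mathsf{coNP}^{\#\mathsf P}$.*

*Proof.* Let $\alpha_-<\alpha_+$ be the numbers $\alpha,\alpha'$ in increasing order. Choose a rational $\eta>0$ with $(1+\eta)^2\alpha_-\le\alpha_+$. Using the deterministic estimates of (A), define
$$E_{x,x'}=\{o:\tilde a_x(o)>(1+\eta)\alpha_-\,\tilde a_{x'}(o)\}.$$
Writing $P=\psi_x$ and $Q=\psi_{x'}$, we have
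$$\{P>\alpha_+Q\}\subseteq E_{x,x'}\subseteq\{P>\alpha_-Q\}.\tag{1}$$

Membership in $E_{x,x'}$ is decidable with a $\Sigma_2^p$ oracle. So $2^mP(E_{x,x'})$ and $2^mQ(E_{x,x'})$ are in $\#\mathsf P^{\Sigma_2^p}$, and by (B) they are in $\mathsf{FP}^{\#\mathsf P}$. The following condition is therefore in $\mathsf{coNP}^{\#\mathsf P}$:
$$\psi_x(E_{x,x'})-\alpha\,\psi_{x'}(E_{x,x'})\le\delta\quad\text{for all ordered neighbors }x,x'.\tag{2}$$
Every yes-instance satisfies (2). Now take a no-instance, and neighbors with $D_{\alpha'}(P\|Q)>\delta^*$. Put $E^*=\{P>\alpha'Q\}$.

Suppose that $\alpha<\alpha'$. By (1), the set $E_{x,x'}$ contains $E^*$, and $P-\alpha Q$ is positive on all of it. Therefore
$$P(E_{x,x'})-\alpha Q(E_{x,x'})\ge P(E^*)-\alpha'Q(E^*)>\delta.$$

Suppose that $\alpha'<\alpha$. By Lemma 6, one of the following holds.

- $P(E^*)-\alpha Q(E^*)>\delta$. By (1), $E_{x,x'}$ is obtained from $E^*$ by removing only outputs with $P\le\alpha Q$. So (2) fails at $(x,x')$.
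- $Q(\overline{E^*})-\alpha P(\overline{E^*})>\delta$. Applying (1) to the reversed pair gives $\{Q>\alpha P\}\subseteq E_{x',x}\subseteq\{Q>\alpha'P\}\subseteq\overline{E^*}$. By the same argument, (2) fails at $(x',x)$. ∎

### 4.2 Hardness of row (c)

The first case below is essentially the direct hardness proof in the appendix of [9].

**Lemma 15.** *In row (c), Distinguish is $\mathsf{coNP}^{\#\mathsf P}$-hard.*

*Proof.* Take an instance $\phi(x,y)$ of All-Min-Sat with $|y|=m\ge1$. Let $\kappa$ be a small constant power of $1/2$, specified below, and put
$$\tau=\kappa2^{-m-1},\qquad \xi_x=\kappa\big(\Pr_y[\phi(x,y)]-\tfrac12\big)-\tau .$$
Then $|\xi_x|\le\kappa$. On yes-instances every $\xi_x\le-\tau$. On no-instances some $\xi_x\ge\tau$.

Let $(p_1,p_2,\dots)$ be an explicit distribution on finitely many outcomes, with dyadic entries and $p_1,p_2\ge\kappa$. A circuit given $x$ can sample
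$$P_x=(p_1+\xi_x,\ p_2-\xi_x,\ p_3,\dots).$$
With probability $\kappa$, it outputs $1$ or $2$ according as $\phi(x,y)$ is true or false for a random $y$. It assigns the remaining mass as $p_1-\kappa/2-\tau$, $p_2-\kappa/2+\tau$, $p_3,\dots$

Our circuit takes $x$ and one more bit. It samples $P_x$ if its whole input has even parity, and a fixed distribution $Q$ otherwise. The pairs of distributions on neighbors are exactly the pairs $\{P_x,Q\}$.

*Case $\varepsilon<\varepsilon'$.* Here $\delta=\delta'>0$. Choose $\kappa\le\min(\delta,1-\delta)/2$ and a dyadic $d$ with $|d-\delta|<\tau$. Set
$$P_x=(d+\xi_x,\ 1-d-\xi_x),\qquad Q=(0,1).$$
The total variation distance is $d+\xi_x$, and $D_\beta(P_x\|Q)=d+\xi_x$ for every $\beta\ge1$. So yes-instances are $(0,\delta)$-private, and no-instances are not $(\varepsilon',\delta)$-private for any finite $\varepsilon'$.

*Case $\varepsilon'<\varepsilon$.* Put $t_0=(1-\delta)/(1+\alpha)$ and $s_0=\alpha t_0$. Choose $\kappa\le\min(t_0,s_0-t_0)/2$, and let $\theta=\tau/(2+\alpha)$. Choose nonnegative dyadic numbers $d,s,t$ with sum $1$ and $d\le\delta$, within $\theta$ of $\delta,s_0,t_0$ respectively. Set
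$$P_x=(s+\xi_x,\ t-\xi_x,\ d,\ 0),\qquad Q=(t,\ s,\ 0,\ d).$$
Since $s-t+\xi_x\ge0$, we have
$$D_\alpha(P_x\|Q)=d+(s-\alpha t+\xi_x)_+,\qquad D_\alpha(Q\|P_x)=d+(s-\alpha t+\alpha\xi_x)_+ .$$
Also $|s-\alpha t|\le(1+\alpha)\theta<\tau$. On yes-instances, both quantities therefore equal $d\le\delta$. On no-instances, some $x$ has
$$D_{\alpha'}(P_x\|Q)\ge d+s+\tau-\alpha't\ge\delta^*+\tau-(2+\alpha')\theta>\delta^*.\qquad∎$$

### 4.3 No tolerance

*Proof of row (f).* The upper bound is proved in [9]. For hardness, let $L\in\mathsf{coNP}^{\#\mathsf P^{\#\mathsf P}}$.

We first derive a normal form in the manner of Torán [26]. Take a nondeterministic machine for the complement of $L$, with oracle $h\in\#\mathsf P^{\#\mathsf P}$. Let $x$ encode a path, together with claimed answers $c_i$ to its queries $y_i$. Put $W(x)=1-\sum_i(h(y_i)-c_i)^2$ if this is an accepting path, and $W(x)=0$ otherwise. Then $W\in\mathsf{GapP}^{\#\mathsf P}$, and the instance is in $L$ exactly when $W(x)\le0$ for all $x$.

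For a suitable power of two $T$ of polynomial bit length, $Z=W+T$ is in $\#\mathsf P^{\#\mathsf P}$. Let $o\in\{0,1\}^\ell$ encode, in a unique way, a path of the machine counting $Z(x)$ together with claimed oracle answers. If $o$ encodes an accepting path, let $G(x,o)$ be the sum of the squared errors in these answers. Otherwise let $G(x,o)=1$. Then $G\in\mathsf{GapP}$ and
$$Z(x)=\sum_o\big(1-G(x,o)^2\big)_+ .$$
The instance is in $L$ exactly when $Z(x)\le T$ for all $x$.

Write $1-G^2=A-B$ with $A,B\in\#\mathsf P$, and let $2^q$ bound both $G^2$ and $B$. We choose $f,g$ so that the sum in Lemma 8, at $\beta=\alpha$, equals $cZ(x)+c'$ for known integers $c\ge1$ and $c'\ge0$.

- If $\alpha=u/v>1$, take $f=u(A+v2^q)$ and $g=v(B+v2^q)$. Then $g\le f$ and $f-\alpha g=u(1-G^2)$. The sum is $uZ(x)$.
- If $\alpha=1$, use two copies of each $o$, with $(f,g)=(A,B)$ and $(f,g)=(A+2^q,B)$. Together they contribute $2(1-G^2)_++2^q$. The sum is $2Z(x)+2^{q+\ell}$.

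Choose a power of two $N$ with $(1-\delta)N\ge N_0$ and $\delta N\ge cT+c'$. Put $J=\lfloor\delta N\rfloor-cT-c'$. Then $D_\alpha(P_x\|Q_x)=D_\alpha(Q_x\|P_x)\le\delta$ exactly when $Z(x)\le T$. Lemma 9 completes the reduction. ∎

## 5 Approximating the privacy parameters

This section proves row (a), the first part of Theorem 2, and Theorem 4.

### 5.1 Additive tolerance in $\delta$

**Lemma 16.** *If $\delta'>\delta^*$, then Distinguish is in $\forall\cdot\mathsf{SZK}$, and it has a randomized reduction to a language in $\mathsf{coNP}$.*

*Proof.* Put $\gamma=\delta'-\delta^*$, and choose a dyadic $\lambda\in(0,1]$ with $|1/\lambda-\alpha'|\le\gamma/3$. Let $P^\lambda$ sample from $P$ with probability $\lambda$ and otherwise output a fresh symbol. Then
$$D_1(P^\lambda\|Q)=1-\lambda+\lambda D_{1/\lambda}(P\|Q).$$
Set $b=1-\lambda+\lambda(\delta^*+\gamma/3)$ and $a=b+\lambda\gamma/3$.

On a yes-instance, Lemma 6 and the Lipschitz bound give $D_1(\psi_x^\lambda\|\psi_{x'})\le b$ for all ordered neighbors. On a no-instance, some ordered pair has distance greater than $a$. By (E), the problem is in $\forall\cdot\mathsf{SZK}$.

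For the second claim, we give a three-message proof that a circuit is a no-instance. The prover sends neighbors $x,x'$. The verifier sends $O((a-b)^{-2})$ independent samples, using a private fair coin for each to choose between $\psi_x^\lambda$ and $\psi_{x'}$. The prover guesses the coins. The verifier accepts if the fraction of correct guesses exceeds $\frac12+\frac{a+b}4$.

Conditioned on the samples, the coins are independent. The best strategy is therefore to guess each by maximum likelihood, which succeeds independently with probability $(1+D_1)/2$. Hoeffding's inequality gives completeness and soundness. Now apply (D). ∎

**Lemma 17.** *In row (a), Distinguish is $\mathsf{coNP}$-hard. If $\delta>0$, it is $\forall\cdot\mathsf{SZK}$-hard. Both reductions are deterministic.*

*Proof.* The deterministic circuit $(x,z)\mapsto z\wedge\phi(x)$ is constant if $\phi$ is unsatisfiable. Otherwise it takes different values on two neighbors, so it is not $(\varepsilon',\delta')$-private for any $\delta'<1$.

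Now let $\delta>0$ and take a problem in $\forall\cdot\mathsf{SZK}$. Choose $0<\zeta<1/2$ with $\zeta\le\delta$ and $1-(1+\alpha')\zeta>\delta'$. By (E), from an instance we can build a circuit that, given $w$, samples $P_w$ or $Q_w$, with the following properties. On yes-instances, every pair has distance at most $\zeta$. On no-instances, some pair has distance at least $1-\zeta$.

For such a far pair, some event has $P_w(E)\ge1-\zeta$ and $Q_w(E)\le\zeta$, so $D_{\alpha'}(P_w\|Q_w)>\delta'$. Lemma 9 now gives a circuit that is $(0,\delta)$-private on yes-instances and not $(\varepsilon',\delta')$-private on no-instances. ∎

This completes the proofs of Theorems 1 and 2.

**Remark 18.** The problem is described in [9] as both $\mathsf{NP}$-hard and $\mathsf{coNP}$-hard. For many-one reductions, the choice of which answer counts as "yes" matters. With private circuits as yes-instances, $\mathsf{NP}$-hardness in row (a) would give $\mathsf{NP}\subseteq\mathsf{coAM}$ and collapse the polynomial hierarchy [4].

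### 5.2 Multiplicative tolerance in $\delta$

*Proof of Theorem 4.* For $\varepsilon<\varepsilon'$, the upper bound is Lemma 10. For $\varepsilon=\varepsilon'$, write $\alpha=u/v$. As observed in [9], the function
$$v2^mD_\alpha(\psi_x\|\psi_{x'})=\sum_o\big(va_x(o)-ua_{x'}(o)\big)_+$$
is in $\#\mathsf P^{\#\mathsf P}$. Apply Lemma 7 with a $\#\mathsf P$ oracle, $T=v2^m\delta$ and $1+\eta=\rho$.

For hardness, write $\alpha'=u'/v'$. If $D_{\alpha'}(\psi_x\|\psi_{x'})$ is positive, it is at least $1/(v'2^m)$. Taking $\delta=1/(2\rho v'2^m)$ therefore transfers the hardness of rows (b) and (d). ∎

**Remark 19.** The proofs of Lemmas 10 and 14 allow the parameters to be part of the input, provided the tolerances are at least inverse polynomial. So does the interactive proof in Lemma 16, if $\alpha'$ is polynomially bounded. A finite optimal $\varepsilon$ is at most $m\ln2$. Testing a polynomial grid of values thus approximates each of the following to any inverse-polynomial additive error:

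- the optimal $\delta$ for a fixed $\varepsilon$, in randomized polynomial time with an $\mathsf{NP}$ oracle;
- the optimal $\varepsilon$ for $\delta=0$, in randomized polynomial time with a $\Sigma_2^p$ oracle;
- the optimal $\varepsilon$ for a given $\delta>0$, in polynomial time with an $\mathsf{NP}^{\#\mathsf P}$ oracle.

By Lemmas 17, 12 and 15, each task is hard for the class of its oracle under Turing reductions.

## 6 Related work

The closest work is [9], which supplies the model, the question, and the upper bounds in rows (d) and (f). Bun, Gaboardi and Glinskih [5] showed that for Boolean programs with loops, deciding privacy is $\mathsf{PSPACE}$-complete and gap versions remain $\mathsf{PSPACE}$-hard. Without loops, Theorem 1 shows that tolerance does change the class. Gilbert and McMillan [10] study verification from black-box samples. Jacomme, Kremer and Barthe [14] study equivalence and majority problems for programs over finite fields.

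Watson [28] proved $\mathsf{C_=P}$-completeness for many exact properties of samplable distributions, and gave efficient algorithms for some properties of 2-local samplers. Row (e) is a result of the same kind.

The link between statistical distance and $\mathsf{SZK}$ is due to Sahai and Vadhan [21], and the interactive proof in Lemma 16 is the familiar guessing protocol. Berman, Degwekar, Rothblum and Vasudevan [3] investigated thresholds outside the original polarization range. Our use of $\mathsf{SZK}$ for all constant gaps rests on the theorem of Hu and Liu [13].

Several ingredients of the reductions have earlier sources. Combining isolation with a product that vanishes, as in Lemma 11, goes back to Toda and Ogiwara [24]. Lemma 13 uses masking in the style of the randomized encodings of Applebaum, Ishai and Kushilevitz [1], whose general construction has locality four. It also uses the standard relation between quadratic systems and the bias of cubic polynomials; see [7].

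## 7 Conclusions and future work

**The effect of tolerance.** The complexity of verification depends on which parameter is relaxed. Additive tolerance in $\delta$ reduces it to one randomized satisfiability query. Tolerance in $\varepsilon$, with multiplicative tolerance in $\delta$, leaves a problem at the second level of the polynomial hierarchy. For $\varepsilon>0$ and $\delta>0$, relaxing only $\varepsilon$, or only a tiny $\delta$ by a constant factor, leaves a problem hard for $\mathsf{coNP}^{\#\mathsf P}$.

**Deterministic reductions.** Theorem 1 covers all well-posed fixed rational parameters, but two regions are classified only up to randomized reductions. In row (a) with $\delta=0$, we know $\mathsf{coNP}$-hardness and membership in $\forall\cdot\mathsf{SZK}$. In row (b) with $\varepsilon=0$, the test of row (e) solves the problem, so deterministic $\Pi_2^p$-hardness would imply $\Pi_2^p\subseteq\mathsf{C_=P}$.

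**Other restrictions.** We have determined the locality threshold only for exact pure privacy. We also leave open the case $\varepsilon=\varepsilon'=0$ of Theorem 4.

## References

1. B. Applebaum, Y. Ishai, E. Kushilevitz. Cryptography in $\mathsf{NC}^0$. *SIAM J. Comput.*, 2006.
2. L. Babai, S. Moran. Arthur–Merlin games: a randomized proof system, and a hierarchy of complexity classes. *JCSS*, 1988.
3. I. Berman, A. Degwekar, R. D. Rothblum, P. N. Vasudevan. Statistical difference beyond the polarizing regime. *TCC*, 2019.
4. R. Boppana, J. Håstad, S. Zachos. Does co-NP have short interactive proofs? *Inf. Process. Lett.*, 1987.
5. M. Bun, M. Gaboardi, L. Glinskih. The complexity of verifying Boolean programs as differentially private. *CSF*, 2022. arXiv:2309.04642.
6. C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.
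7. A. Ehrenfeucht, M. Karpinski. The computational complexity of (XOR, AND)-counting problems. ICSI technical report, 1990.
8. S. Fenner, L. Fortnow, S. Kurtz. Gap-definable counting classes. *JCSS*, 1994.
9. M. Gaboardi, K. Nissim, D. Purser. The complexity of verifying loop-free programs as differentially private. *ICALP*, 2020. arXiv:1911.03272.
10. A. Gilbert, A. McMillan. Property testing for differential privacy. arXiv:1806.06427, 2018.
11. S. Goldwasser, M. Sipser. Private coins versus public coins in interactive proof systems. *STOC*, 1986.
12. Y. Han, L. Hemaspaandra, T. Thierauf. Threshold computation and cryptographic security. *SIAM J. Comput.*, 1997.
13. Z. Hu, Y. Liu. On quantum interactive proofs with a laconic prover. arXiv:2609.39495, 2026.
14. C. Jacomme, S. Kremer, G. Barthe. Universal equivalence and majority of probabilistic programs over finite fields. *LICS*, 2020.
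15. M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theor. Comput. Sci.*, 1986.
16. P. Kairouz, S. Oh, P. Viswanath. The composition theorem for differential privacy. *ICML*, 2015.
17. M. Lyu, D. Su, N. Li. Understanding the sparse vector technique for differential privacy. *PVLDB*, 2017.
18. I. Mironov. On significance of the least significant bits for differential privacy. *CCS*, 2012.
19. J. Murtagh, S. Vadhan. The complexity of computing the optimal composition of differential privacy. *TCC*, 2016.
20. T. Okamoto. On relationships between statistical zero-knowledge proofs. *JCSS*, 2000.
21. A. Sahai, S. Vadhan. A complete problem for statistical zero knowledge. *J. ACM*, 2003.
22. L. Stockmeyer. On approximation algorithms for #P. *SIAM J. Comput.*, 1985.
23. Z. Susag, J. Hsu. Verifying $\varepsilon$-differential privacy bit by bit. arXiv:2611.41787, 2026.
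24. S. Toda, M. Ogiwara. Counting classes are at least as hard as the polynomial-time hierarchy. *SIAM J. Comput.*, 1992.
25. S. Toda, O. Watanabe. Polynomial-time 1-Turing reductions from #PH to #P. *Theor. Comput. Sci.*, 1992.
26. J. Torán. Complexity classes defined by counting quantifiers. *J. ACM*, 1991.
27. L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.*, 1986.
28. T. Watson. The complexity of deciding statistical properties of samplable distributions. *Theory of Computing*, 2015.
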